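\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\prices}{\mathbf{p}}
\newcommand{\reals}{\mathbb{R}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Why Are Gross Substitutes Far from Submodular Valuations?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gross substitutes (GS) valuations form a strict subclass of the submodular valuations. Dobzinski, Feige, Feldman and Paes Leme showed that the two classes are far apart: some budget additive valuation over $m$ items has no GS approximation of ratio better than $(1-o(1))\frac{\log m}{\log\log m}$. Their proof rests on a symmetrization theorem for GS functions.

We give a short proof of their result, with the same optimal leading constant, directly from the definition of GS. We charge one price for all items and lower it to zero. The buyer's utility must rise in each of about $\frac{\log m}{\log\log m}$ disjoint price ranges, and the theorem follows by adding up the gains.
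\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $M$ be a set of $m$ items. A \emph{valuation} is a function $f:2^M\rightarrow\reals$ such that $f(\emptyset)=0$ and $f(S)\le f(T)$ whenever $S\subseteq T$. Valuations are commonly classified by their place in the hierarchy of Lehmann, Lehmann and Nisan~\cite{LLN06},
\[
GS \subsetneq Submodular \subsetneq XOS \subsetneq Subadditive,
\]
where GS is the gross substitutes class of Kelso and Crawford~\cite{KC82}. The size of each step in the hierarchy can be measured by pointwise approximation.

\begin{definition}
For $\rho\ge1$, we say that $g$ \emph{approximates $f$ within a ratio $\rho$} if $f(S)/\rho\le g(S)\le f(S)$ for all $S\subseteq M$.
\end{definition}

In this sense, the gap between XOS and Subadditive is $\Theta(\log m)$~\cite{Dob07,BR11}, and the gap between Submodular and XOS is $\tilde\Theta(\sqrt m)$~\cite{BDF12,GHIM09}. Dobzinski, Feige, Feldman and Paes Leme~\cite{DFFP21} proved that the remaining gap, between GS and Submodular, is unbounded as well. The purpose of this paper is to give a simpler proof of their theorem.

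\begin{theorem}[Main Result of~\cite{DFFP21}]
\label{thm:main}
For every sufficiently large $m$, there is a budget additive (and hence submodular) valuation over $m$ items that no GS valuation approximates within a ratio better than $(1-o(1))\frac{\log m}{\log\log m}$.
\end{theorem}

The proof in~\cite{DFFP21}, which is the only earlier proof that we know of, has two stages. The first shows that a GS approximation can be made to share the symmetries of the function it approximates. This takes a max-symmetrization operation, a proof that the operation preserves GS (based on the closure of GS under convolution), and a potential argument for termination. The second stage bounds the quality of symmetric GS approximations, using the triplet characterization of GS, a notion of weak substitutes, and a hybrid argument. Appendix~B of~\cite{DFFP21} also gives an argument by prices that avoids symmetrization, but it only reaches ratios below~2, and its extension to the general case is left open there.

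We use the same hard valuation, but neither stage of that proof. We rely instead on the \emph{law of aggregate demand}: at fixed prices, a GS buyer who is offered more items does not buy fewer items. Budget additive buyers violate this law. Suppose that the budget is~1 and that every item costs $\frac14$. When offered two items of value $\frac12$, the buyer takes both. When also offered an item of value~1, she takes that item alone.

The hard valuation repeats this conflict at many scales. It has budget~1 and levels $h=0,\ldots,d$, where level $h$ consists of $k^h$ items of value $k^{-h}$. Consider a GS buyer who approximates it within a ratio $\rho$, and charge her the same price for every item. If only level $h$ is on offer, her utility rises by at least $\frac1\rho-\frac1k$ as the price drops from $k^{-h}$ to $k^{-h-1}$. The rate at which utility rises is the number of items bought, so she gains at least as much when all items are on offer. The $d+1$ price ranges do not overlap, and her utility never exceeds~1. Hence $(d+1)(\frac1\rho-\frac1k)\le1$, which gives the theorem for $k\approx\log m$.

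The tools in this argument are known. The law of aggregate demand (Lemma~\ref{lem:lad}) is due to Hatfield and Milgrom~\cite{HM05}, and we include the standard short argument for it. Accounting for a buyer's value by sweeping a single price is familiar from Balcan, Blum and Mansour~\cite{BBM08}; see also~\cite{Dob07}. The inequality obtained by combining the two (Lemma~\ref{lem:gain}) is a special case of the L$^\natural$-convexity of the indirect utility of a GS buyer~\cite{FY03,Mur03}. Our contribution is the observation that this inequality, applied once per level, proves Theorem~\ref{thm:main}. The proof below does not depend on any cited result.

\paragraph{Open Questions.}
For budget additive valuations, Theorem~\ref{thm:main} is tight up to the $o(1)$ term~\cite{DFFP21}. That paper asks for the correct ratio for general submodular valuations. To our knowledge this question is still open, and we do not address it.

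\section{Preliminaries}
\label{sec:preliminaries}

A valuation $f$ is \emph{submodular} if the marginal value $f(S\cup\{j\})-f(S)$ of each item $j$ does not increase as $S$ grows. It is \emph{budget additive} if $f(S)=\min\{B,\sum_{j\in S}v_j\}$ for a budget $B\ge0$ and item values $v_j\ge0$. Budget additive valuations are submodular.

Fix a valuation $g$ and a price vector $\prices\in\reals^M$. The \emph{utility} of a bundle $S$ is $g(S)-\sum_{j\in S}p_j$. For $A\subseteq M$, a \emph{best subset of $A$} is a bundle of maximum utility among the subsets of $A$. The \emph{demand} $D(\prices)$ is the collection of best subsets of $M$.

\begin{definition}[\cite{KC82}]
\label{def:gs}
The valuation $g$ is \emph{gross substitutes} (GS) if, whenever $S\in D(\prices)$ and $\mathbf q\ge\prices$, some bundle in $D(\mathbf q)$ contains $\{j\in S: q_j=p_j\}$.
\end{definition}

The restriction of a GS valuation to a subset of the items is again GS. Indeed, if the other items are priced above $g(M)$, then they are never demanded.

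\section{Lower Bounds via Uniform Prices}
\label{sec:lower}

The GS property enters the proof through the following lemma.

\begin{lemma}[The law of aggregate demand~\cite{HM05}]
\label{lem:lad}
Let $g$ be a GS valuation and let $A\subseteq M$. For every price vector, there are a best subset $S$ of $A$ and a best subset $T$ of $M$ such that $|S|\le|T|$.
\end{lemma}

\begin{proof}
We may assume that all bundles have distinct utilities. A small generic change of the prices achieves this while preserving all strict comparisons, so a best subset after the change was also one before it.

By adding the items of $M\setminus A$ one at a time, it suffices to compare the best subset $S$ of $A$ with the best subset $T$ of $A\cup\{x\}$, where $x\notin A$. Restrict $g$ to $A\cup\{x\}$. If $x\notin T$, then $T=S$. Otherwise, raise the price of $x$ until $T$ ties with $S$. Since $T$ is the unique best bundle with $x$, and $S$ is the unique best bundle without $x$, the demand is now exactly $\{S,T\}$.

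Suppose that $S\setminus T$ contains two distinct items $a$ and $b$. Raising the price of $a$ leaves $T$ as the only demanded bundle. Thus $b$ is dropped although its price did not change, contrary to Definition~\ref{def:gs}. Therefore $|S\setminus T|\le1$. As $x\in T\setminus S$, we get $|S|\le|T|$.
\end{proof}

From now on all items have the same price $t\ge0$. Let
\[
u_A(t)=\max_{S\subseteq A}\,\bigl(g(S)-t|S|\bigr)
\]
be the utility of the buyer when the items of $A$ are on offer. The next lemma says that a price cut helps her most when all items are on offer.

\begin{lemma}
\label{lem:gain}
Let $g$ be a GS valuation, let $A\subseteq M$, and let $0\le s\le t$. Then
\[
u_M(s)-u_M(t)\ \ge\ u_A(s)-u_A(t).
\]
\end{lemma}

\begin{proof}
The function $u_A$ is a maximum of finitely many affine functions. It is therefore continuous and piecewise linear, and away from its breakpoints its slope is $-|S|$ for every best subset $S$ of $A$. The same holds for $M$. By Lemma~\ref{lem:lad}, $-u_M'\ge-u_A'$ at all but finitely many prices. Integrate from $s$ to $t$.
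\end{proof}

\subsection{An $\Omega(\frac{\log m}{\log\log m})$ Gap for Budget Additive Valuations}
\label{sec:gap}

We now apply Lemma~\ref{lem:gain} to the valuations constructed in~\cite{DFFP21}.

\begin{definition}[\cite{DFFP21}]
Let $k\ge2$ and $d\ge1$ be integers, and let $M$ be the disjoint union of sets $L_0,\ldots,L_d$ with $|L_h|=k^h$. Then $BA(k,d)$ is the budget additive valuation with budget~1 in which every item of $L_h$ has value $k^{-h}$.
\end{definition}

\begin{theorem}
\label{thm:ba}
If a GS valuation $g$ approximates $BA(k,d)$ within a ratio $\rho$, then
\[
\frac1\rho\ \le\ \frac{1}{d+1}\left(1+\frac dk\right)\ <\ \frac1{d+1}+\frac1k .
\]
\end{theorem}

\begin{proof}
Let $f=BA(k,d)$. Set $t_h=k^{-h}$ for $0\le h\le d$, and $t_{d+1}=0$. Every $S\subseteq L_h$ satisfies $g(S)\le f(S)\le t_h|S|$, so $u_{L_h}(t_h)=0$. At price $t_{h+1}$ the buyer may take all of $L_h$, and $g(L_h)\ge f(L_h)/\rho=1/\rho$. Hence, by Lemma~\ref{lem:gain},
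\[
u_M(t_{h+1})-u_M(t_h)\ \ge\ u_{L_h}(t_{h+1})-u_{L_h}(t_h)\ \ge\ \frac1\rho-k^ht_{h+1}.
\]
The payment $k^ht_{h+1}$ is $1/k$ for $h<d$, and $0$ for $h=d$. Summing over $h=0,\ldots,d$ gives
\[
\frac{d+1}{\rho}-\frac dk\ \le\ u_M(0)-u_M(1)\ \le\ 1,
\]
where the last step uses $u_M(0)=g(M)\le f(M)=1$ and $u_M(1)\ge0$.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil\log m\rceil$ and $d+1=\lfloor\log m/\log k\rfloor$. Then $BA(k,d)$ has fewer than $k^{d+1}\le m$ items. Add items of value~0 until there are exactly $m$. A GS valuation that approximates the resulting valuation within a ratio $\rho$ restricts to one that approximates $BA(k,d)$ within the same ratio. By Theorem~\ref{thm:ba},
\[
\frac1\rho\ <\ \frac1{d+1}+\frac1k\ =\ (1+o(1))\frac{\log\log m}{\log m}. \qedhere
\]
\end{proof}

\noindent{\bf Remark:}
Theorem~\ref{thm:ba} also implies the bound for fixed $k$ and $d$ in Section~3.1 of~\cite{DFFP21}. That bound has $\sum_{h=1}^d hk^{h-1-d}$ in place of $d/k$, and $d/k$ is the last term of this sum. The two bounds therefore agree for $d=1$, and Theorem~\ref{thm:ba} is slightly stronger for every $d\ge2$.

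\end{document}
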